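\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Non-Fermi Liquid Behavior at a Symmetry-Protected\\
Superconducting Quantum Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a {\em clean} metal with time reversal symmetry can become a
uniform superconductor through an overdamped $z=2$ quantum critical point,
reached by tuning one parameter. In the ladder approximation this is
impossible for regular Fermi sheets that do not touch. It does occur, and is
stable, when sheets of opposite mirror parity cross. For a solvable
two-dimensional model we find, to leading order in the fluctuations, a
$T\ln(1/T)$ specific heat, a current relaxation rate linear in frequency, and
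an electron decay rate $\propto\sqrt{\omega}$ at the crossings.
\end{abstract}
\maketitle

Metals tuned to the edge of magnetic order often depart from Fermi liquid
theory \cite{lohneysen}. The usual explanation is that the order parameter
becomes soft, is overdamped by the electrons, and scatters them in return
\cite{hertz,millis}. It is natural to ask for the same phenomenon at the edge
of superconductivity. The obstacle is the Cooper logarithm, which in a clean,
time reversal invariant metal turns any attraction into a finite transition
temperature $T_c$.

The familiar ways around this obstacle each give something up. Disorder or a
magnetic field cuts the logarithm off \cite{rc,pairbreaking}.
Non-Fermi liquid (NFL) behavior has been found in clean systems at the onset
of the Fulde-Ferrell-Larkin-Ovchinnikov state, which requires broken time
reversal \cite{fflo}. Pair density waves, including interband ones, have
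critical points too, but their order is not uniform \cite{pdw}. A finite
critical coupling can also arise when another critical mode has already
destroyed the quasiparticles \cite{raghu}. If nothing is given up and $T_c$ is
suppressed by repulsion, the gap vanishes with an essential singularity and
the superfluid stiffness jumps \cite{pimenov}.

The exception proposed by Ramazashvili \cite{source} is a gap odd in the
electron energy $\xi$. He obtained $T_c\propto\sqrt{\lambda-\lambda_c}$ near a
finite coupling $\lambda_c$, an overdamped $z=2$ pair propagator, and singular
corrections that coexist with an intact Fermi liquid. This example has two
weaknesses. First, it is fine-tuned. Adding a small constant to its form
factor breaks no symmetry of a generic metal, yet restores $T_c>0$ at every
$\lambda>0$. Second, as we will see, its damping term is in fact absent.

In this note we establish three results.
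(i) If the sheets of the Fermi surface do not touch and have nonzero velocity,
no analytic pairing interaction of finite rank gives the ladder propagator a
$1/|\Omega|$ singularity at zero momentum.
(ii) If two sheets of opposite mirror parity cross, mirror-odd pairing can have
a continuous, uniform, overdamped $z=2$ transition. We solve a model in which
it does, and show that the critical point survives all small smooth changes of
the bands and of the pairing interaction that respect the symmetry.
(iii) At this point the electron lifetime itself is of NFL form, along with the
thermodynamics and transport.

Several ingredients are known. Interband pairing, and the fact that symmetry
can forbid its intraband counterpart, are discussed in \cite{interband}.
Pairing with an angle-dependent mismatch of Fermi surfaces was studied for
spin-split bands in \cite{soto}. A particle-hole transformation of one band
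turns a crossing into a hot spot of a density wave, so the exponents in (iii)
are those of hot-spot theory \cite{millis,acs,optical}. What is new, to our
knowledge, is the criterion (i)--(ii), and with it a generic realization of
this behavior at a uniform superconducting transition with neither disorder
nor broken time reversal.

We will first solve the gap equation of the model and find its pair
propagator. We then treat general bands and interactions, and finally compute
the observables. We set $\hbar=k_B=1$ and use unit volume.

Consider a two-dimensional metal symmetric under reflection in its own plane.
This mirror leaves the momentum $\bk$ unchanged, so bands of opposite parity
$a=\pm$ cannot hybridize and their Fermi surfaces may cross. We take two
spin-degenerate bands of tetragonal symmetry,
\begin{equation}
\xi_\pm(\bk)=\xi_k\pm h\cos4\theta ,
\label{bands}
\end{equation}
where $\theta$ is the direction of $\bk$. The isotropic part $\xi_k$ has Fermi
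momentum $k_F$ and velocity $v$. We write $\epsilon_F=vk_F/2$, and
$\nu=k_F/\pi v$ for the density of states of both bands per spin. The sheets
cross at the eight points $\cos4\theta=0$. The attraction acts in a spin
singlet, mirror-odd channel:
\begin{equation}
H_{\rm int}=-\lambda\sum_\bq B^\dagger_\bq B_\bq,\qquad
B_\bq=\sum_{\bk,a}\phi_\bk\,
c_{-a\downarrow}(\bq/2-\bk)\,c_{a\uparrow}(\bq/2+\bk).
\label{int}
\end{equation}
Here $\phi_\bk=\sqrt2\sin4\theta$, cut off at $|\xi_k|=\omega_c$, and
$h\ll\omega_c\ll\epsilon_F$. Smoothing the cutoff merely redefines $\omega_c$.
A pair of time-reversed electrons is mirror-even and does not appear in
$B_\bq$ at any $\bq$. Mirror-even channels therefore do not mix with
(\ref{int}) in the ladder, and we take them to be absent or repulsive.

Let the order parameter be $\Delta e^{i\bq\cdot{\bf r}}$. The paired electrons
have energies $\xi_k\pm x$, with $x=ah\cos4\theta+\bv\cdot\bq/2$. The
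mean-field free energy obeys
\begin{equation}
\frac{\partial F}{\partial\Delta^2}=\frac1\lambda-\sum_{\bk,a}\phi^2\,
\frac{1-f(E+x)-f(E-x)}{2E},\qquad E=\sqrt{\xi_k^2+\Delta^2\phi^2},
\label{gap0}
\end{equation}
where $f$ is the Fermi function. The two values of $a$ contribute equally, as
$\theta\to\theta+\pi$ shows. We may assume $\Delta,vq,T\ll\omega_c$, since
otherwise the sum is at most of order $\nu\ll1/\lambda$. Two elementary
identities, with $\Theta$ the step function, remove the integral over $\xi_k$:
\begin{align}
1-f(E+x)-f(E-x)&=\int dy\,[-f'(y)]\,\Theta(E-|x+y|),\label{smear}\\
\int_{-\omega_c}^{\omega_c}\frac{d\xi_k}{2E}\,\Theta(E-|x|)
&=\int_0^\pi\frac{d\chi}{\pi}\ln\frac{\omega_c}{|x-\Delta\phi\cos\chi|}.
\nonumber
\end{align}
For large $\omega_c$, both sides of the second one equal
$\ln[2\omega_c/(|x|+\sqrt{x^2-\Delta^2\phi^2})]$ if $|x|>|\Delta\phi|$, and
$\ln(2\omega_c/|\Delta\phi|)$ otherwise. The sum in (\ref{gap0}) is thus
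$\nu\langle\phi^2\ln(\omega_c/|p|)\rangle$, averaged over $\theta$, $\chi$ and
$y$, where
\begin{equation}
p(\theta)=h\cos4\theta-\sqrt2\,\Delta\cos\chi\,\sin4\theta+\ell(\theta),
\qquad \ell=\bv\cdot\bq/2+y .
\label{p}
\end{equation}

The average over $\theta$ can be done as in the proof of Jensen's formula.
With $u=e^{i\theta}$, the function $u^4p$ is a polynomial of degree eight. Its
leading coefficient has modulus $\frac12\sqrt{h^2+2\Delta^2\cos^2\chi}$. Call
its roots $u_j$, and let $\zeta_j$ be whichever of $u_j$ and $1/u_j^*$ lies in
the closed unit disk. Then
$$\ln|e^{i\theta}-u_j|=\ln\max(1,|u_j|)
-\sum_{m\ge1}\frac1m\re(\zeta_j^me^{-im\theta}).$$
Since $\phi^2=1-\cos8\theta$, only the constant and the $m=8$ term survive the
average. Integrating the logarithm of the leading coefficient over $\chi$, we
obtain
\begin{equation}
\frac1\nu\frac{\partial F}{\partial\Delta^2}
=r+\ln\frac{1+w}{2}+\langle G\rangle_{\chi,y},\qquad
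G=\sum_{j=1}^8\Big[\ln\max(1,|u_j|)+\frac{1+\re\zeta_j^8}{16}\Big],
\label{gap}
\end{equation}
where
$$w=\sqrt{1+2\Delta^2/h^2},\qquad r=\ln\frac{h}{h_c},\qquad
h_c=2\omega_c\exp\Big(\frac12-\frac1{\lambda\nu}\Big).$$

Every term of (\ref{gap}) other than $r$ is nonnegative. For $h\ge h_c$ the
free energy therefore increases with $\Delta$ at all $\bq$ and $T$. This
excludes a linear instability at any momentum, and also a first-order jump
into any uniform or plane-wave state.

Moreover, at $\Delta=0$ one has $G>0$ unless $\ell$ vanishes identically.
Indeed, $G=0$ requires all eight roots to lie on the unit circle at points
where $\cos4\theta=0$, and hence where $\ell=0$. A nonzero $\ell$ has at most
two zeros. At each of them the root of $p$ is at most triple, because
$p'+p'''=60h\sin4\theta\ne0$. This accounts for at most six roots.

It follows that all solutions of the gap equation have $\Delta,q,T\to0$ as
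$r\to0^-$. In that limit the roots are on the unit circle, close to the
crossings, and $G=\frac18\sum_j\cos^24\theta_j$. We read $\cos4\theta_j$ off
(\ref{p}) and use $\langle y^2\rangle=\pi^2T^2/3$:
\begin{equation}
\frac1\nu\frac{\partial F}{\partial\Delta^2}
=r+\frac1{h^2}\Big(\frac{3\Delta^2}{2}+\frac{v^2q^2}{8}
+\frac{\pi^2T^2}{3}\Big)+\dots
\label{landau}
\end{equation}
The transition is thus continuous and occurs at $\bq=0$, with
$$\Delta(T=0)\simeq h\sqrt{-2r/3},\qquad T_c\simeq\frac h\pi\sqrt{-3r}.$$
It can be driven by either $h$ or $\lambda$. The ordered state preserves time
reversal and translations. Its phase stiffness is positive and vanishes as
$\Delta^2$.

The Cooper ladder gives the pair propagator $L=(\lambda^{-1}-\Pi)^{-1}$, where
\begin{equation}
\Pi(\bq,i\Omega)=\sum_{\bk,a}\phi^2\,
\frac{1-f(\xi)-f(\xi')}{\xi+\xi'-i\Omega},\qquad
\xi=\xi_a(\bq/2+\bk),\quad\xi'=\xi_{-a}(\bq/2-\bk).
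\label{bubble}
\end{equation}
By (\ref{smear}) this equals
$\nu\langle\phi^2\ln(\omega_c/|x+y+i\Omega/2|)\rangle$. Hence
$L^{-1}=\nu(r+\langle G\rangle_y)$, with $\Delta=0$ and with $i\Omega/2$ added
to $\ell$. A small $\Omega$ moves four roots outward and four inward by
$|\Omega|/8h$. Each of the two parts of $G$ then gains $|\Omega|/2h$. For
$T,|\Omega|,vq\ll h$ we find
\begin{equation}
L(\bq,i\Omega)=\frac{h/\nu}{\epsilon+Dq^2+|\Omega|},\qquad
\epsilon=hr+\frac{\pi^2T^2}{3h},\qquad D=\frac{v^2}{8h}.
\label{L}
\end{equation}
This is Hertz's propagator. It has the form produced by magnetic impurities
\cite{rc}, although the system is clean and time reversal invariant.

To see what is essential in this result, take arbitrary time reversal
invariant bands and an interaction $-\sum\lambda_{ij}B_i^\dagger B_j$ with
finitely many form factors $\phi_i$, attractive or repulsive. Now $L$ and $\Pi$
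are matrices, and
$$\Pi(\bq,i\Omega)=\int\frac{\rho(\bq,\omega)\,d\omega}{\omega-i\Omega},\qquad
\rho_{ij}=\sum\phi_i\phi_j^*\,[1-f(\xi)-f(\xi')]\,\delta(\omega-\xi-\xi').$$
The sum runs over $\bk$ and over all pairs of bands. At $T=0$ the energies
$\xi$ and $\xi'$ must have the same sign, so both lie within $|\omega|$ of the
Fermi level.

Suppose first that distinct sheets do not touch, and that the Fermi velocity
is nowhere zero. Spin or Kramers degeneracy of a whole band is allowed. Let the
bands and form factors be analytic near the Fermi surface. At $\bq=0$ and small
$\omega$, time reversal leaves only pairs with $\xi=\xi'$. Thus
$\rho(0,\omega)=P(\omega)\,{\rm sgn}\,\omega$, with $P$ analytic at the origin.
In a small interval $|\omega|<W$ write
$P(\omega)=P(i\Omega)+[P(\omega)-P(i\Omega)]$. The first term contributes
$P(i\Omega)\ln[(W^2+\Omega^2)/\Omega^2]$ to $\Pi$. The second term and the
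region $|\omega|>W$ contribute analytic functions of $i\Omega$. Therefore
\begin{equation}
\Pi(0,i\Omega)=-2P(i\Omega)\ln|\Omega|+Q(i\Omega),
\label{nogo}
\end{equation}
with $Q$ analytic.

By Cramer's rule, each matrix element of $L$ is then a ratio of polynomials in
$\ln|\Omega|$ with coefficients analytic in $i\Omega$. Unless it vanishes
identically, it behaves as $c\,(i\Omega)^m(\ln|\Omega|)^l$ for $\Omega\to0$.
Here $m$ and $l$ are integers, and $c$ is the same for both signs of $\Omega$.
An element of size $1/|\Omega|$ has $m=-1$ and $l=0$, so it is asymptotically
odd in $\Omega$. But $1/(\gamma|\Omega|-i\eta\Omega)$ is odd only if
$\gamma=0$. This proves (i).

In particular, (i) applies to the odd form factor $s(\xi)$ of \cite{source}.
For a density of states $N+N'\xi$, the term of $\Pi$ linear in frequency is
$$i\Omega\int d\xi\,(N+N'\xi)\,\frac{s^2\,{\rm sgn}\,\xi}{4\xi^2}
=\frac{i\Omega N'}{2N}\,\Pi(0,0).$$
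The term $b|\Omega|N'/N$ in Eq.~(1) of that paper should thus read
$-i\Omega N'/2N$. It still gives $z=2$, but it is real at real frequencies. It
does not supply the damping on which the low-temperature conductivity of
\cite{source} rests.

Suppose now that the $\phi_i$ are smooth and mirror-odd, and that sheets of
opposite parity cross transversally. Only neighborhoods of the crossings
contribute to $\rho$ at small $q$ and $\omega$. There $\xi$ and $\xi'$ can
serve as coordinates, and for either sign of $\omega$
$$\rho=\omega S(\bq,\omega),\qquad
S_{ij}=\sum_{{\rm crossings},\,a}\int_0^1dt\,
\frac{\phi_i\phi_j^*}{4\pi^2|\bv_+\times\bv_-|}
\bigg|_{\xi=t\omega,\ \xi'=(1-t)\omega}.$$
Since $S$ is smooth,
\begin{equation}
\Pi(\bq,i\Omega)=\Pi(\bq,0)-\pi S(\bq,0)|\Omega|
+i\Omega\;{\rm p.v.}\!\!\int\frac{\rho\,d\omega}{\omega^2}+O(\Omega^2).
\label{general}
\end{equation}
There is no Cooper logarithm, and the damping is positive for any gap function
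that is nonzero at some crossing. In our model $|\bv_+\times\bv_-|=8hv/k_F$,
which gives $\pi S=\nu/h$, in agreement with (\ref{L}).

The same representation shows that $\Pi(\bq,0)$ is smooth in small $\bq$ and in
the parameters of the Hamiltonian. Near the crossings it is the integral of the
smooth function $S$. Elsewhere the denominator in (\ref{bubble}) stays away
from zero, and the domain of integration has a smooth boundary. The quartic
Landau coefficient is smooth as well. It is the mixed derivative of the static
bubble, taken with weight $|\phi|^4$, with respect to the chemical potentials
of the two bands. Time reversal makes the eigenvalues of $L^{-1}(\bq,0)$ even
in $\bq$, so no term linear in $\bq$ can appear.

All the other properties that define the critical point are strict
inequalities in our model. The damping, the stiffness and the quartic
coefficient are positive, $\partial r/\partial h\neq0$, and
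$\Pi(\bq,0)<\Pi(0,0)$ for $\bq\ne0$. By continuity they persist under any small
smooth change of the bands or the interaction that preserves the mirror and
time reversal. Such a change shifts $h_c$ and the coefficients of (\ref{L}),
and adds a small term $-i\eta\Omega$ to its denominator. This proves (ii).

We turn to the fluctuation corrections in the model (\ref{bands}),
(\ref{int}). Measure $\Delta$, $\Omega$ and $T$ in units of $h$, and lengths in
units of $v/h$. The action of the pair field then has the overall factor
$\nu v^2/h=2/\pi\alpha$, where
$$\alpha=\frac{h}{\epsilon_F}=\frac1{4\pi\nu D}\ll1 .$$
Each fluctuation loop thus costs a power of $\alpha$. Renormalizations from
short distances are absorbed in $h_c$ and in the band parameters. We set $r=0$,
work to leading order in $\alpha$, and then expand for $T,\omega\ll h$. In this
regime $\epsilon\ll T$.

The Gaussian free energy is $T\sum_{\bq,\Omega}\ln L^{-1}$. With $n$ the Bose
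function, its thermal part is
\begin{equation}
\delta F=-\frac2\pi\sum_\bq\int_0^\infty d\Omega\;n(\Omega)
\arctan\frac{\Omega}{\epsilon+Dq^2}.
\label{F}
\end{equation}
The range $T\ll Dq^2\ll h$ gives $\delta F=-(T^2/12D)\ln(h/T)$. The $T^2$
dependence of $\Pi$ adds only a constant to $C/T$, since the integral of $L$
over $\bq$ and $\Omega$ converges in the infrared. Relative to the normal
value $C_0=2\pi^2\nu T/3$,
\begin{equation}
\frac{\delta C}{C_0}\simeq\frac\alpha\pi\ln\frac hT .
\label{C}
\end{equation}

For the conductivity of a clean system the Aslamazov-Larkin graph is not
enough, because other graphs of the same order can cancel it
\cite{boyack,lundemo}. We include them all by starting from the equation of
motion of the current \cite{gotze}. The interaction (\ref{int}) is unchanged by
a uniform shift of all momenta, so the current is $J=e\sum v_{a,x}c^\dagger c$.
It obeys
$$\dot J=ie\lambda\sum_\bq(K_\bq^\dagger B_\bq-B_\bq^\dagger K_\bq).$$
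Here $K_\bq$ is $B_\bq$ with the extra weight
$j=v_{a,x}(\bq/2+\bk)+v_{-a,x}(\bq/2-\bk)$. For $\omega>0$ one has exactly
$\re\sigma=\im\chi_{\dot J\dot J}(\omega)/\omega^3$.

At one loop, $\chi_{\dot J\dot J}$ factorizes into ladder correlators of $B$
and $K$. This step becomes exact for ${\cal N}\to\infty$ copies of the bands
with coupling $\lambda/{\cal N}$, where $B$ and $K$ are Gaussian. It therefore
yields the full sum of the Aslamazov-Larkin, Maki-Thompson and self-energy
graphs. Let $\Pi_m$ be the bubble (\ref{bubble}) with the extra weight $j^m$.
Then $\lambda^2\chi_{BB}=L-\lambda$, $\lambda\chi_{KB}=L\Pi_1$ and
$\chi_{KK}=\Pi_2+L\Pi_1^2$. Hence
\begin{equation}
\re\sigma(\omega)=\frac{e^2}{\pi\omega^3}\sum_\bq\int d\Omega\,
[n(\Omega)-n(\Omega+\omega)]\,(X'Z+XZ'-2YY'),
\label{kubo}
\end{equation}
where $X=\im(\Pi_2+L\Pi_1^2)$, $Y=\im(L\Pi_1)$ and $Z=\im L$. All functions are
retarded, and a prime here means the argument $\Omega+\omega$ instead of
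$\Omega$.

Subtracting any real function of $\bq$ from $j$ leaves $\dot J$, and so
(\ref{kubo}), unchanged. For a single parabolic band $j$ is itself such a
function, and we recover the complete cancellation found in \cite{boyack}. In
our model $\Pi_1$ is odd in $\bq$. Subtracting $\Pi_1(\bq,0)/\Pi(\bq,0)$ from
$j$ then makes $\Pi_1=O(q\Omega)$, by (\ref{general}). For $Dq^2\sim\Omega$,
all terms containing $\Pi_1$ are smaller than the others by a factor
$\Omega/h$.

What remains is $X=\overline{j^2}\,\nu\Omega/h$, with $j^2$ averaged over the
crossings. It is nonzero because a pair at rest carries the current
$e(\bv_+-\bv_-)$ there. From (\ref{bands}),
$\overline{j^2}=\frac12(8h/k_F)^2=8\alpha^2v^2$. The terms $X'Z$ and $XZ'$
contribute equally, and
\begin{equation}
\re\sigma=\frac{2e^2\overline{j^2}}{\pi\omega^3}\int d\Omega\,
[n(\Omega)-n(\Omega+\omega)]\,(\Omega+\omega)R(\Omega),\qquad
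R=\sum_\bq\frac{\Omega}{(\epsilon+Dq^2)^2+\Omega^2}.
\label{sigma}
\end{equation}
In two dimensions $R=\arctan(\Omega/\epsilon)/4\pi D$. At $T=0$ the integral
runs over $-\omega<\Omega<0$ and equals $\omega^2/16D$. For $\omega\ll T$ it is
dominated by $\epsilon\ll|\Omega|\ll T$ and equals
$(\omega T/4D)\ln(T/\epsilon)$. The Drude weight is $e^2\nu v^2$, so the optical
relaxation rate is
\begin{equation}
\frac1\tau\equiv\frac{\omega^2\,\re\sigma}{e^2\nu v^2}\simeq
\begin{cases}
4\alpha^3\omega, & T=0,\\
16\alpha^3\,T\ln(T/\epsilon), & \omega\ll T.
\end{cases}
\label{tau}
\end{equation}
It is linear, up to the logarithm, where that of a Fermi liquid is quadratic.

As stressed in \cite{source}, such anomalies do not by themselves show that
the quasiparticles are affected, so we also compute the lifetime. An electron
decays by forming a pair with an electron of the other band:
$$-\im\Sigma_a(\bk,\omega)=\sum_\bq\phi^2\,\im L(\bq,\omega+\xi')\,
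[n(\omega+\xi')+f(\xi')],\qquad\xi'=\xi_{-a}(\bq-\bk).$$
Take $T=0$, $\omega>0$, and $\bk$ on the Fermi surface near a crossing, where
$\phi^2=2$. The thermal factor restricts $\Omega=\omega+\xi'$ to $(0,\omega)$.
This fixes the normal component of $\bq$ at $2h|\cos4\theta|/v$, up to
$O(\omega/v)$, which is negligible beside $\sqrt{\omega/D}$. With
$\epsilon_\theta=\frac12h\cos^24\theta$,
\begin{equation}
-\im\Sigma=\frac{h}{\pi\nu v}\int_0^\omega d\Omega\int\frac{dq_\parallel}{2\pi}\,
\im\frac1{\epsilon_\theta+Dq_\parallel^2-i\Omega}
=\sqrt{2\omega_0}\,\Big(\re\sqrt{\epsilon_\theta-i\omega}
-\sqrt{\epsilon_\theta}\Big),
\label{self}
\end{equation}
where $\omega_0=\alpha^2h$. At a crossing $-\im\Sigma=\sqrt{\omega_0\omega}$.
By the Kramers-Kronig relation, the correction to the inverse quasiparticle
residue then diverges as $\omega^{-1/2}$. The $\omega^2$ law returns only for
$\omega\ll\epsilon_\theta$. Even the average of (\ref{self}) over the whole
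Fermi surface is of NFL form: it equals $\alpha\omega/2$. Together with
(\ref{C}) and (\ref{tau}), this gives (iii).

These formulas also show where the expansion stops. The self-energy at a
crossing becomes comparable to $\omega$ at $\omega_0$, so at $T=0$ the results
apply in the window $\alpha^2h\ll\omega\ll h$. This window widens without limit
at weak coupling, where $h_c/\epsilon_F$ is exponentially small. At $T>0$ the
quartic term of (\ref{landau}) shifts $\epsilon$ by
$(3/h)\langle|\Delta|^2\rangle\simeq3\alpha T\ln(T/\epsilon)$. The shift is
negligible for $T\gg\alpha h\ln(1/\alpha)$, and even below that temperature it
leaves $\epsilon\ll T$. In the second line of (\ref{tau}), $\omega$ must exceed
the thermal width of the electrons at the crossings, which is of order
$T\sqrt{\omega_0/\epsilon}$. Thus (\ref{tau}) is not a dc resistivity.

The calculation extends to three dimensions, with one proviso. No point group
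operation there fixes every momentum, so the parity $a$ must be conserved by an
internal symmetry. Add to $\xi_k$ an interlayer dispersion that warps the Fermi
cylinders. Equation (\ref{gap}) then holds for each $k_z$, with $v_zq_z/2$
included in $\ell$. Averaging over $k_z$ gives (\ref{L}) with
$D_{ij}=\langle v_iv_j\rangle/4h$.

Put $D^3=\det D_{ij}$. Then
$R={\rm sgn}\,\Omega\,\sqrt{|\Omega|/2}\,/4\pi D^{3/2}$, and the singular part
of (\ref{F}) follows from
$\int_0^\infty\sqrt t\,[\arctan(1/t)-1/t]\,dt=-\sqrt2\,\pi/3$. We obtain
$$\frac{\delta C}{T}={\rm const}
-\frac{15\,\zeta(5/2)}{8}\frac{\sqrt T}{(2\pi D)^{3/2}},\qquad
\frac{\omega^2\,\re\sigma}{e^2\overline{j^2}}=
\begin{cases}
\dfrac{\sqrt2}{15\pi^2}\Big(\dfrac\omega D\Big)^{3/2}, & T=0,\\[3mm]
\dfrac{3\zeta(3/2)}{2}\Big(\dfrac{T}{2\pi D}\Big)^{3/2}, & \omega\ll T.
\end{cases}$$
The sheets now cross along lines. On them the tangential integral in
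(\ref{self}) is two-dimensional and gives
$-\im\Sigma=h|\omega|/8\pi\nu vD_t$. Here $v$ is the local Fermi velocity, and
$D_t^2$ is the determinant of $D_{ij}$ restricted to the tangent plane.

In summary, neither disorder, nor a magnetic field, nor a modulated order
parameter is needed for an overdamped superconducting quantum critical point.
A mirror plane removes the Cooper logarithm, and a crossing of Fermi surfaces
supplies the damping. Unlike the odd-gap example, the resulting critical point
requires no tuning beyond that of the transition itself, and its fluctuations
give the electrons an NFL decay rate.

This changes what a measurement at such a point can diagnose. Singular
behavior need not signal a non-BCS mechanism, since our model is a
weak-coupling one. Within the ladder theory, overdamped uniform pair
fluctuations signal instead that Fermi sheets meet and that the order parameter
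pairs one with another. The places where they meet can be located through the
linewidth (\ref{self}).

Two questions remain open. Our statements about the phase diagram are made at
the mean-field level, and we have excluded a first-order transition only into
uniform and plane-wave states. Also, below $\omega_0$ the two-dimensional
problem is strongly coupled, as it is for a density wave \cite{ms}, and we have
not determined its ultimate ground state.

\end{document}
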